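# Maximal eigenvalues and $p$-harmonic maps by convex separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Vinokurov's theorems on the existence, structure and regularity of maximizers of weighted Laplace eigenvalues, including conformal maximization in dimension at least three. The key is a sharp form of Hersch's trick, proved by one Hahn–Banach separation. The proof needs no eigenvalue subdifferentials, special maximizing sequences, tensor products or bubble trees.

## 1. Results

Let $(M,g)$ be closed and connected, of dimension $m\ge2$. Let $2\le p\le m$ and $q=p/(p-2)\in(1,\infty]$. We identify functions with measures using the volume form. For nonzero $\alpha\in L^q_+$ and a nonzero finite measure $\mu\ge0$, set
$$
\lambda_k(\alpha,\mu)=\inf_F\sup_{\phi\in F\setminus0}\frac{\int\alpha|d\phi|^2}{\int\phi^2\,d\mu},
\qquad
\bar\lambda_{k,p}(\alpha,\mu)=\lambda_k(\alpha,\mu)\frac{\mu(M)}{\|\alpha\|_q}.
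$$
Here $F\subset C^\infty(M)$ ranges over the $(k+1)$-dimensional subspaces that inject into $L^2(\mu)$.

Let $\Lambda_{k,p}(M)$ be the supremum of $\bar\lambda_{k,p}$ over smooth positive pairs. Let $\Lambda_k(M)$ be the supremum of $\lambda_k\operatorname{Vol}^{2/m}$ over the conformal class $[g]$. Both vanish for $k=0$. We have $\lambda_k(\rho^2g)=\lambda_k(\rho^{m-2},\rho^m)$, which serves as the definition when $\rho$ has zeros. In particular $\Lambda_k\le\Lambda_{k,m}$. The sphere $\mathbb S^m$ carries the round metric.

Let $\mathbb S^\infty$ be the unit sphere of $\ell^2$. We call $u\in W^{1,p}_{\rm loc}(\Omega,\mathbb S^\infty)$ **stable** if it is $p$-harmonic and spectrally stable:
$$-\operatorname{div}(|du|^{p-2}\nabla u)=|du|^pu,\tag{E}$$
$$\int|du|^p\phi^2\le\int|du|^{p-2}|d\phi|^2\qquad\text{for all }\phi\in C_c^\infty(\Omega).\tag{S}$$
A **maximal map** is a locally stable $u\in W^{1,p}(M,\mathbb S^\infty)$ with
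$$\lambda_k(|du|^{p-2},|du|^p)=1,\qquad \|du\|_p^2=\Lambda_{k,p}(M).$$

**Theorem 1.** Let $k\ge1$.

**(A)** Suppose $\mu$ is nonatomic, and $\alpha\equiv1$ if $p=2$. Then $\bar\lambda_{k,p}(\alpha,\mu)\le\Lambda_{k,p}(M)$. If equality holds, then $\alpha$ and $\mu$ are constant multiples of $|du|^{p-2}$ and $|du|^p$ for a maximal map $u$.

**(B)** If $p<m$, a maximal map exists.

**(C)** If $p=m\ge3$, then
$$\Lambda_{k,m}(M)^{m/2}=\Lambda_k(M)^{m/2}\ge\max_{1\le r\le k}\big\{\Lambda_{k-r}(M)^{m/2}+\Lambda_r(\mathbb S^m)^{m/2}\big\}.$$
If the inequality is strict, a maximal map $u$ exists, and so $|du|^2g$ attains $\Lambda_k(M)$.

**(D)** Put $d_p=\lceil p+2+2\sqrt p\,\rceil$. Every locally stable map $u:M\to\mathbb S^\infty$ is locally $p$-energy minimizing. It is $C^{1,\gamma}$, with $\gamma=\gamma(m,p)\in(0,1)$, outside a closed set $\Sigma$ of Hausdorff dimension at most $m-d_p$. If $m<d_p$, in particular if $p=m$, then $\Sigma=\emptyset$ and $u$ takes values in a finite-dimensional sphere.

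### Previous work

Existence on surfaces is due to Nadirashvili–Sire, Petrides and Karpukhin–Nadirashvili–Penskoi–Polterovich [NS, P1, KNPP]. The case $p=2<m$ is due to Karpukhin–Stern [KS] for $k=1$ and $m\le5$, and to Vinokurov [V1] in general. The two-weight problem for $p=m$, and essentially statement (C), appear in Petrides's preprint [P2], which uses Palais–Smale sequences and bubble trees.

Vinokurov [V2, Theorems 1.1, 1.4, 1.7] proved Theorem 1 with $\mu\in L^1$ in (A) and with codimension $3+\lfloor p+2\sqrt{p-1}\rfloor\le d_p$ in (D). That proof uses projective tensor products, Clarke subdifferentials, Ekeland's principle, bubble trees and vector-valued Hardy–BMO duality.

He later gave a shorter argument for $p=2$ that covers all nonatomic measures [V3]. It computes subdifferentials at the edge of the essential spectrum, and it relies on the earlier bubbling analysis and regularity theory.

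### What is new

We deduce (A)–(C), for all $p$, from one statement.

**Theorem 2 (sharp Hersch trick).** For any $L_1,\dots,L_k\in W^{1,p}(M)^*$ there is $u\in W^{1,p}(M,\mathbb S^\infty)$ whose coordinates $u^i$ all lie in $\bigcap_a\ker L_a$, and such that
$$\|du\|_p^2\le\Lambda_{k,p}(M).$$

Using the $u^i$ as test functions gives the inequality in (A), and its equality case gives (E). Using $\chi u^i$, for a cutoff $\chi$, replaces the bubbling analysis. Rotating the target replaces the tensor products. In (D), a Caccioppoli inequality coming directly from (S) replaces Hardy–BMO duality.

There are two by-products. Part (A) covers all nonatomic measures for every $p$, which answers the question in [V2, Remark 1.3] for such measures. Also, $d_p$ is optimal for stable maps: by Hardy's inequality, $x/|x|$ is stable on $\mathbb R^n$ when $n\ge d_p$.

Several ideas have antecedents. Convex duality for first eigenvalues appears in [GHW, N]. Passing first to a limiting measure follows [K, V3], and the local stability argument in §4 follows [V1]. Section 6 follows the classical scheme of [U, GM, SU, XY].

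Besides textbook analysis, we use three published results.

1. The Korevaar-type bound $\Lambda_{k,m}<\infty$ [GNY; CES, Theorem 2.1]. By Hölder's inequality, $\Lambda_{k,p}<\infty$.
2. A positive density on $\mathbb S^m$ can be moved by a conformal automorphism to have barycenter zero [H].
3. For $p\ge2$ and finite $N$, weak $\mathbb R^N$-valued solutions of $\operatorname{div}(|Dh|^{p-2}Dh)=0$ on a Euclidean domain are $C^1$ [U].

No result of [V1, V2, V3, P2] is assumed.

## 2. Three lemmas

Write
$$Q_{\alpha,\mu}(\phi)=\int\alpha|d\phi|^2-\int\phi^2d\mu,\qquad\phi\in C^\infty(M).$$
The *index* of a quadratic form is the largest dimension of a subspace on which it is negative definite. It is unchanged when the form is extended by continuity. For $\mu\ge0$, we have $\lambda_k(\alpha,\mu)\ge1$ if and only if $\operatorname{ind}Q_{\alpha,\mu}\le k$.

We will use the following linear algebra repeatedly.

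**(L)** Let $Q$ have index at most $k$ on a vector space $X$. Let $F$ be a negative subspace of maximal dimension, and let $W$ be its $Q$-orthogonal complement. Then $X=F\oplus W$, the space $W$ is cut out by at most $k$ functionals, and $Q\ge0$ on $W$. If $\phi\in W$ and $Q(\phi)=0$, then $Q(\phi,\cdot)$ vanishes on $W$ by Cauchy–Schwarz, and hence on $X$.

The Poincaré and Sobolev–Poincaré inequalities hold for $\ell^2$-valued maps. They follow from the usual bound $|u(x)-\bar u|\le C\int|Du(y)||x-y|^{1-m}dy$ on a ball or cube.

**Lemma 3 (Rellich up to rotation).** Let $1<t<\infty$, and let $u_j$ be bounded in $W^{1,t}_{\rm loc}(X,\ell^2)$, where $X$ is a manifold. There are orthogonal maps $R_j$ of $\ell^2$ such that a subsequence of $R_ju_j$ converges weakly in $W^{1,t}_{\rm loc}$ and strongly in $L^t_{\rm loc}$.

*Proof.* Enumerate the relatively compact dyadic cubes $D_1,D_2,\dots$ of a countable atlas. By Gram–Schmidt, choose $R_j$ so that for each $i\le j$ the mean of $R_ju_j$ over $D_i$ lies in $\mathbb R^i\subset\ell^2$. Pass to a weakly convergent subsequence. The means over each $D_i$ eventually lie in $\mathbb R^i$, so they converge in norm.

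By Poincaré's inequality, $R_ju_j$ is locally within $C2^{-n}$ in $L^t$ of the step function formed by its means on cubes of side $2^{-n}$. Hence the subsequence is Cauchy in $L^t_{\rm loc}$. ∎

**Lemma 4 (smoothing).** Let $\alpha,\beta\ge0$ be bounded, with $\int\beta>0$ and $\operatorname{ind}Q_{\alpha,\beta}\le k$. Let $\alpha',\beta'$ be smooth and positive, with $\alpha'\ge\max(\alpha,\varepsilon)$ and $0<\varepsilon\le1$. Then
$$\lambda_k(\alpha',\beta')^{-1}\le1+C_\beta\,\varepsilon^{-1}\|\beta'-\beta\|_m.$$

*Proof.* On the space $W$ from (L) we have $\int\beta\phi^2\le\int\alpha'|d\phi|^2$. The Sobolev and Poincaré inequalities then give
$$\|\phi\|^2_{2m/(m-1)}\le C_\beta\int(|d\phi|^2+\beta\phi^2)\le 2C_\beta\,\varepsilon^{-1}\int\alpha'|d\phi|^2 .$$
Now estimate $\int(\beta'-\beta)\phi^2$ by Hölder's inequality. ∎

The next lemma allows the potential to change sign. For $\alpha=1$ this reduction is due to Grigor'yan–Nadirashvili–Sire [GNS]. We give a different proof.

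**Lemma 5.** Let $\alpha\ge0$ and $\beta$ be continuous, with $\beta$ of arbitrary sign. If $\operatorname{ind}Q_{\alpha,\beta}\le k$, then $\int\beta\le\Lambda_{k,p}\|\alpha\|_q$.

*Proof.* We may assume $\int\beta>0$. Increasing $\alpha$ and decreasing $\beta$ slightly, we may also assume that both are smooth and $\alpha>0$. The functional
$$I(w)=\int\big(\tfrac12\alpha|dw|^2+\beta w\big)$$
is then coercive on $\{w\in W^{1,2}:w\ge0\}$. Let $w$ minimize it on this set, and put $b=\beta-\operatorname{div}(\alpha\nabla w)$. For $t>0$ and smooth $\phi$,
$$I(w)\le I((w+t\phi)_+)\le I(w+t\phi)+t\|\beta\|_\infty\int\phi_- .$$
Letting $t\to0$ shows that $b$ is a function with $0\le b\le\|\beta\|_\infty$. Clearly $\int b=\int\beta$. Differentiating $I(tw)$ at $t=1$ gives $bw=0$.

We claim that $\lambda_k(\alpha,b)\ge1$. Otherwise $Q_{\alpha,b}$ is negative definite on the span $F\subset C^1$ of the first $k+1$ eigenfunctions of $-\operatorname{div}(\alpha\nabla\phi)=\lambda b\phi$. Since $bw=0$, every $\phi\in F$ satisfies $\int\alpha\langle d\phi,d(w\phi)\rangle=0$. Therefore
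$$\int(b-\beta)\phi^2=2\int\alpha\phi\langle dw,d\phi\rangle=-2\int\alpha w|d\phi|^2\le0.$$
So $Q_{\alpha,\beta}$ is also negative definite on $F$, a contradiction.

Finally, apply Lemma 4 to $(\alpha,b)$, with $\alpha'=\alpha$ and smooth positive $\beta'\to b$ in $L^m$. This gives $\int b\le\Lambda_{k,p}\|\alpha\|_q$. ∎

## 3. Proof of Theorem 2

Write $\Lambda=\Lambda_{k,p}(M)$. First suppose that each $L_a$ is integration against a smooth function. The constraints then read $\int L_au=0\in\ell^2$, so they are invariant under rotations of $\ell^2$.

In the space of pairs of signed measures on $M$, with the weak\* topology, consider
$$\mathcal C=\Big\{(\sigma,|u|^2):\ u\in W^{1,2}(M,\ell^2),\ \int L_au=0\text{ for all }a,\ \sigma\ge|du|^2\Big\},$$
$$\mathcal B=\Big\{(\sigma,1):\ \Big|\int\zeta\,d\sigma\Big|\le\Lambda\|\zeta\|_q\text{ for all }\zeta\in C(M)\Big\}.$$
A point of $\mathcal B\cap\mathcal C$ gives the required map, because $q$ is the exponent dual to $p/2$.

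The set $\mathcal B$ is convex and compact. The set $\mathcal C$ is a convex cone, since maps can be scaled, and can be joined using $\ell^2\oplus\ell^2\cong\ell^2$.

It is also closed. If $(\sigma_j,|u_j|^2)\to(\sigma,\tau)$, then $u_j$ is bounded in $W^{1,2}$. The limit $u$ from Lemma 3 satisfies the constraints and $|u|^2=\tau$. Lower semicontinuity gives $|du|^2\le\sigma$. So $\mathcal C$ is sequentially closed, and the Krein–Šmulian theorem shows that it is closed.

If $\mathcal B\cap\mathcal C=\emptyset$, Hahn–Banach gives continuous $\alpha,\beta$ such that
$$(\sigma,\tau)\longmapsto\int\alpha\,d\sigma-\int\beta\,d\tau$$
is nonnegative on $\mathcal C$ and has negative maximum on $\mathcal B$. Taking $u=0$ shows that $\alpha\ge0$. Taking $u=(\phi,0,\dots)$ shows that $Q_{\alpha,\beta}\ge0$ on $\bigcap\ker L_a$, so its index is at most $k$. The condition on $\mathcal B$ says $\Lambda\|\alpha\|_q<\int\beta$. This contradicts Lemma 5.

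For general $L_a$, choose smooth $L_{a,j}\to L_a$ in the norm of $(W^{1,p})^*$. This is possible because $W^{1,p}$ is reflexive and smooth functions separate its points. Apply Lemma 3 to the corresponding maps $u_j$. The limit $u$ has $|u|=1$, $\|du\|_p^2\le\Lambda$, and $L_a(u^i)=\lim_jL_{a,j}((R_ju_j)^i)=0$. ∎

## 4. Proof of (A)

Points have zero $m$-capacity. So for $x\in M$ and $\delta>0$ there are smooth $\chi,\chi':M\to[0,1]$ with disjoint supports such that
$$\chi=1\text{ near }x,\qquad\chi'=1\text{ outside }B_\delta(x),\qquad\|d\chi\|_m+\|d\chi'\|_m\le\delta.\tag{1}$$

There is nothing to prove if $\lambda_k(\alpha,\mu)=0$. Otherwise rescale $\mu$ so that $\lambda_k(\alpha,\mu)=1$. Then $Q=Q_{\alpha,\mu}$ has index at most $k$.

**Local nonnegativity.** Every $x$ lies in a ball $B$ such that $Q\ge0$ on $C_c^\infty(B\setminus\{x\})$. If not, we could choose $k+1$ functions with disjoint supports and $Q<0$. For $\phi\in C_c^\infty(B)$ we have $Q(\chi'\phi)\to Q(\phi)$ as $\delta\to0$, because $p\le m$ and $\mu(\{x\})=0$. Hence $Q\ge0$ on $C_c^\infty(B)$.

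**Extension to $W^{1,p}$.** A partition of unity $\sum\eta_i^2=1$ subordinate to these balls gives, for smooth scalar or vector-valued $v$,
$$\int|v|^2d\mu\le\int\alpha(|dv|^2+C|v|^2)\le C\|v\|^2_{W^{1,p}}.$$
So the identity on smooth maps extends to a bounded operator $T:W^{1,p}\to L^2(\mu)$, and $Q$ extends continuously to $W^{1,p}$.

If $|u|=1$ a.e., then $|Tu|=1$ $\mu$-a.e. To see this, take smooth $u_j\to u$ in $W^{1,p}(M,\ell^2)$. The functions $(1+|u_j|^2)^{1/2}$ tend to $\sqrt2$ weakly in $W^{1,p}$, hence weakly in $L^2(\mu)$. They also tend to $(1+|Tu|^2)^{1/2}$ in $L^2(\mu)$.

**The inequality.** Take $W\subset W^{1,p}$ from (L), and take $u$ from Theorem 2 with all $u^i\in W$. Summing $Q(u^i)\ge0$ gives
$$\mu(M)=\int|Tu|^2d\mu\le\int\alpha|du|^2\le\|\alpha\|_q\|du\|_p^2\le\Lambda_{k,p}\|\alpha\|_q.\tag{2}$$

**Equality.** Suppose equality holds throughout (2). Then $Q(u^i)=0$ for every $i$, so $Q(u^i,\cdot)=0$ by (L). Sum the identities $Q(u^i,\phi u^i)=0$ for smooth $\phi$, and use $\sum u^idu^i=0$. This gives
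$$\mu=\alpha|du|^2.$$
In particular $\mu$ is absolutely continuous, so $Tu=u$ $\mu$-a.e.

Equality in Hölder's inequality gives $\alpha=c|du|^{p-2}$ with $c>0$; for $p=2$ this holds by assumption. Divide $\alpha$ and $\mu$ by $c$. Now $Q(u^i,\cdot)=0$ is (E), local nonnegativity is (S), and $\|du\|_p^2=\Lambda_{k,p}$. Thus $u$ is maximal. ∎

## 5. Proofs of (B) and (C)

Let $m\ge3$ and $\Lambda=\Lambda_{k,p}(M)$. Take any smooth positive maximizing sequence, normalized by
$$\|\alpha_j\|_q=1,\qquad\lambda_k(\alpha_j,\beta_j)=1,\qquad\int\beta_j\to\Lambda.$$
If $p=2$ we may take $\alpha_j\equiv1$. Write $Q_j=Q_{\alpha_j,\beta_j}$, and pass to weak\* limits $\alpha_j\to\alpha$ in $L^q$ and $\beta_j\to\mu$ as measures.

Then $Q_j\to Q_{\alpha,\mu}$ pointwise on $C^\infty$, so $\operatorname{ind}Q_{\alpha,\mu}\le k$. Also $\|\alpha\|_q\le1$ and $\mu(M)=\Lambda$. If $\mu$ has no atoms, the index bound forces $\alpha\ne0$, and $\bar\lambda_{k,p}(\alpha,\mu)\ge\Lambda$. So by (A), **a maximal map exists if $\mu$ has no atoms.**

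### A localized inequality

Let $\chi:M\to[0,1]$ be smooth, and suppose that $\phi\mapsto Q_j(\chi\phi)$ has index at most $r$. By (L) and Theorem 2 with exponent $m$, there is a sphere-valued $u$ with $\|du\|_m^2\le\Lambda_{r,m}(M)$ and $Q_j(\chi u^i)\ge0$ for all $i$. Since $|d(\chi u)|^2=\chi^2|du|^2+|d\chi|^2$, summing gives
$$\int\chi^2\beta_j\le\big(\Lambda_{r,m}(M)+\|d\chi\|_m^2\big)\,\|\alpha_j\|_{L^{m/(m-2)}(\operatorname{supp}\chi)}.\tag{3}$$

If $\operatorname{supp}\chi\subset B_\delta(x)$, we may replace $\Lambda_{r,m}(M)$ in (3) by $(1+o(1))\Lambda_{r,m}(\mathbb S^m)$, where $o(1)\to0$ as $\delta\to0$, uniformly in $j$. Indeed, normal coordinates give a $(1+o(1))$-bi-Lipschitz embedding $\Psi:B_\delta(x)\to\mathbb S^m$. Apply (L) to the form $\phi\mapsto Q_j(\chi\cdot(\phi\circ\Psi))$ on $W^{1,m}(\mathbb S^m)$, apply Theorem 2 on $\mathbb S^m$, and test with $\chi\cdot(u\circ\Psi)$.

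### Proof of (B)

Let $p<m$. Use (3) with $r=k$ and $\chi$ from (1). Hölder's inequality gives
$$\mu(\{x\})\le C\operatorname{Vol}(B_\delta(x))^{2/p-2/m}\longrightarrow0\qquad(\delta\to0).$$
So $\mu$ has no atoms. ∎

### Atoms when $p=m$

Suppose $t=\mu(\{x\})>0$, and take $\chi,\chi'$ from (1). Let $r$ be the index of $Q_j(\chi\,\cdot)$. The supports are disjoint, so $Q_j(\chi'\,\cdot)$ has index at most $k-r$.

Apply the spherical version of (3) to $\chi$, and (3) itself to $\chi'$. Let $j\to\infty$ and then $\delta\to0$, along subsequences on which $r$ is constant and $\int_{\operatorname{supp}\chi}\alpha_j^q$ tends to some $s\in[0,1]$. We obtain
$$t\le\Lambda_{r,m}(\mathbb S^m)\,s^{1/q},\qquad\Lambda-t\le\Lambda_{k-r,m}(M)\,(1-s)^{1/q}.$$
Since $\Lambda_{0,m}=0$, we have $r\ge1$. For the same reason, $r\le k-1$ unless $\mu$ is a single point mass. Adding the two inequalities and applying Hölder's inequality gives
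$$\Lambda_{k,m}(M)^{m/2}\le\Lambda_{k-r,m}(M)^{m/2}+\Lambda_{r,m}(\mathbb S^m)^{m/2}.\tag{4}$$

### Two lower bounds for $\Lambda_k$

Part (b) below is the gluing construction of Colbois–El Soufi [CE].

**Lemma 6.** (a) If $\rho\ge0$ is bounded and upper semicontinuous, and $\operatorname{ind}Q_{\rho^{m-2},\rho^m}\le k$, then $\int\rho^m\le\Lambda_k(M)^{m/2}$.

(b) For $1\le r\le k$, we have $\Lambda_{k-r}(M)^{m/2}+\Lambda_r(\mathbb S^m)^{m/2}\le\Lambda_k(M)^{m/2}$.

*Proof.* (a) Assume $\int\rho^m>0$. By upper semicontinuity there is a smooth $\tilde\rho\ge\max(\rho,\varepsilon)$ with $\|\tilde\rho^m-\rho^m\|_m\le C\varepsilon^m$. Lemma 4, with $\varepsilon^{m-2}$ in place of $\varepsilon$, gives $\lambda_k(\tilde\rho^2g)^{-1}\le1+C\varepsilon^2$. Let $\varepsilon\to0$.

(b) Choose conformal metrics on $M$ and $\mathbb S^m$ with $\lambda_{k-r}>1$ and $\lambda_r>1$ respectively, whose volumes are close to $\Lambda_{k-r}(M)^{m/2}$ and $\Lambda_r(\mathbb S^m)^{m/2}$. If $r=k$, use the zero conformal factor on $M$.

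Remove a small open ball from each manifold. The strict inequalities persist for the Neumann eigenvalues [A]. Indeed, functions extend across the holes with uniformly bounded $W^{1,2}$ norm, so Rellich's theorem makes these eigenvalues lower semicontinuous as the holes shrink.

The remaining part of $\mathbb S^m$ is conformal to a closed Euclidean ball. By normal coordinates, a tiny closed ball inside the hole in $M$ therefore carries a metric conformal to $g$ that is as close as we like to the chosen metric on that part.

Let $\rho$ be the resulting conformal factor on the two disjoint closed pieces of $M$, and zero between them. Then $Q_{\rho^{m-2},\rho^m}$ is a sum of two Neumann forms, of indices at most $k-r$ and $r$. Apply (a). ∎

### Proof of (C)

We prove $\Lambda_{k,m}\le\Lambda_k$ by induction on $k$, treating $\mathbb S^m$ first at each step. The case $k=0$ is trivial.

On $\mathbb S^m$, conformal invariance and Hersch's lemma let us give every $\beta_j$ barycenter zero. Then $\mu$ is not a single point mass.

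If $\mu$ has no atoms, there is a maximal map $u$. It is $C^1$ by (D), whose proof below is independent of this section. Lemma 6(a) with $\rho=|du|$ gives $\Lambda_{k,m}\le\Lambda_k$.

If $\mu$ has an atom, then (4) holds with $r\ge1$, and also with $r\le k-1$ when $M=\mathbb S^m$. So both terms on its right are already known to equal the corresponding conformal suprema. Lemma 6(b) gives
$$\Lambda_{k,m}(M)^{m/2}\le\Lambda_{k-r}(M)^{m/2}+\Lambda_r(\mathbb S^m)^{m/2}\le\Lambda_k(M)^{m/2}.$$

This completes the induction. It also shows that an atom forces equality in (C). So under strict inequality $\mu$ has no atoms, and a maximal map exists. ∎

## 6. Proof of (D)

In this section $p\ge2$ and $m\ge2$ are arbitrary. Local estimates are made in charts where $\frac12\le(g_{ab})\le2$ and $|Dg_{ab}|\le1$. In such charts $C$ and $c$ depend only on $m$ and $p$. We write $[F]_r$ for the mean of $F$ over a Euclidean ball $B_r$.

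The map $J(\xi)=|\xi|^{p-2}\xi$ satisfies
$$\langle J(\xi)-J(\xi'),\xi-\xi'\rangle\ge\tfrac12(|\xi|^{p-2}+|\xi'|^{p-2})|\xi-\xi'|^2\ge c|\xi-\xi'|^p.\tag{5}$$

We use Campanato's criterion, whose proof involves only the norm of the target. We also use the following consequence of the Sobolev–Poincaré inequality and the scalar Gehring lemma [G, Chapters III and V].

**(G)** Let $t\ge2$. Suppose an $\ell^2$-valued $w$ satisfies $[|Dw|^t]_{\rho/2}\le K\rho^{-t}[|w-[w]_\rho|^t]_\rho$ on every ball $B_\rho\subset B_r$. Then $[|Dw|^{ts}]_{r/2}\le C[|Dw|^t]_r^s$ for all $s\in(1,s_0]$, where $s_0>1$ and $C$ depend only on $m,t,K$.

### 6.1. Minimality and higher integrability

Let $u$ be stable and $f=|du|$. If $w$ is sphere-valued and $\psi=u-w$, then $2\langle u,\psi\rangle=|\psi|^2$. So for a Lipschitz $\eta$ with $\eta\psi\in W^{1,p}_0$, (E) and (S) give
$$2\int f^{p-2}\langle du,d(\eta^2\psi)\rangle=\int f^p|\eta\psi|^2\le\int f^{p-2}|d(\eta\psi)|^2.$$
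With $\eta=1$ this reads $\int f^p\le\int f^{p-2}|dw|^2$. Hölder's inequality then proves minimality, as in [V2].

With $w$ constant it gives
$$\int\eta^2f^p\le\int\big(2\eta f^{p-1}|\psi||d\eta|+f^{p-2}|\psi|^2|d\eta|^2\big).$$
Take $\eta=\zeta^{p/2}$ for a cutoff $\zeta$, and apply Young's inequality. Averaging over the constants $w=u(y)$, $y\in B_r$, and then using (G), we get
$$[|Du|^p]_{r/2}\le Cr^{-p}[|u-[u]_r|^p]_r,\qquad[|Du|^{ps}]_{r/2}\le C[|Du|^p]_r^s.\tag{6}$$

### 6.2. A Bochner inequality

**Lemma 7.** Let $u$ be a $C^1$, $\ell^2$-valued solution of $-\operatorname{div}(f^{p-2}\nabla u)=\kappa f^pu$, where $f=|du|$. Assume that either $\kappa=0$, or $\kappa=1$ and $|u|=1$. Put $V=f^{p/2-1}du$ and $U=\{f>0\}$. On $U$ define
$$A_{ab}=g_{ab}+(p-2)f^{-2}\langle\partial_au,\partial_bu\rangle,$$
and set $A=g$ elsewhere, so that $g\le A\le(p-1)g$. Then $V\in W^{1,2}_{\rm loc}$. For bounded, compactly supported $\eta,\zeta\in W^{1,2}$ with $\zeta\ge0$,
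$$\int\eta^2|\nabla V|^2\le C\int f^p\big(|d\eta|^2+\eta^2(\kappa f^2+|\mathrm{Ric}|)\big),\tag{7}$$
$$\int_U\zeta f^{p-2}\big(|\nabla du|^2+(p-2)|df|^2+\mathrm{Ric}(du,du)\big)+\int_Uf^{p-1}A(df,d\zeta)\le\kappa\int\zeta f^{p+2}.\tag{8}$$

*Proof.* Locally in $U$ the system is uniformly monotone by (5), and its right side is bounded. Difference quotients therefore give $u\in W^{2,2}_{\rm loc}(U)$.

If $\zeta$ has compact support in $U$, apply the identity
$$\int\operatorname{div}X\operatorname{div}Y=\int\big(\nabla_aX^b\nabla_bY^a+\mathrm{Ric}(X,Y)\big)$$
to $X=f^{p-2}\nabla u^i$ and $Y=\zeta\nabla u^i$, and sum over $i$. This gives (8) with equality.

In general, use the test function $\zeta\theta(f)$, where $\theta(t)=(1-\varepsilon/t)_+$. The term containing $\theta'$ is nonnegative, and we drop it. For $\zeta=\eta^2$, Cauchy–Schwarz and $|df|\le|\nabla du|$ then bound $\int\theta(f)\eta^2f^{p-2}|\nabla du|^2$ by the right side of (7). Letting $\varepsilon\to0$, the same bound holds over $U$ without $\theta$.

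Since $|\nabla(\theta(f)V)|\le Cf^{p/2-1}|\nabla du|\,1_U$, we get $V\in W^{1,2}_{\rm loc}$ and (7). Dominated convergence now gives (8). ∎

### 6.3. Uhlenbeck's estimate, independently of the target

**Lemma 8.** There is $\gamma_0=\gamma_0(m,p)\in(0,\frac12]$ such that every solution $h\in W^{1,p}(B_r,\ell^2)$ of $\operatorname{div}J(Dh)=0$ satisfies, for $x,y\in B_{r/2}$,
$$|Dh(x)|^p\le C[|Dh|^p]_r,\qquad|Dh(x)-Dh(y)|^p\le C(|x-y|/r)^{p\gamma_0}[|Dh|^p]_r.$$

*Proof.* Let $P_N$ be the projection onto $\mathbb R^N$, and let $h_N$ be the solution with boundary values $P_Nh$. By (5),
$$c\int|Dh-Dh_N|^p\le\int\langle J(Dh)-J(Dh_N),Dh-P_NDh\rangle\to0.$$
So it suffices to treat $\mathbb R^N$-valued $h$, with constants independent of $N$. Such an $h$ is $C^1$ by [U]. By (8), the function $F=|Dh|^p$ satisfies
$$\int A(dF,d\zeta)+c\int\zeta|DV|^2\le0\qquad(\zeta\ge0).\tag{9}$$
The scalar local boundedness theorem [HL, Chapter 4] gives the first estimate.

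Put $E(r)=[|Dh-[Dh]_r|^2]_r$. By scaling and Campanato's criterion, it remains to prove $E(r)\le Cr^{2\gamma_0}$ when $|Dh|\le1$ on $B_1$.

*Step 1. There is $\varepsilon_1>0$ such that $|[Dh]_r|\ge\frac34$ and $E(r)\le\varepsilon_1$ imply $E(\rho)\le C\rho/r$ for $\rho\le r$.*

Suppose $\xi=[Dh]_r$ has $|\xi|\ge\frac12$, and put $w=h-\xi x$. Then $\operatorname{div}(J(\xi+Dw)-J(\xi))=0$ and $|Dw|\le2$. Testing with $\eta^2(w-\text{const})$ and using (5) gives the hypothesis of (G) with $t=2$. Taking $s\le2$, we get $[|Dw|^4]_{r/2}\le CE(r)^s$.

Let $z$ solve $\operatorname{div}(J'(\xi)Dz)=0$ in $B_{r/2}$ with boundary values $w$. The symmetric operator $J'(\xi)$ has spectrum in $[2^{2-p},p-1]$, and
$$|J(\xi+Dw)-J(\xi)-J'(\xi)Dw|\le C|Dw|^2.$$
Hence $[|Dw-Dz|^2]_{r/2}\le CE(r)^s$. Energy estimates for the derivatives of $z$, followed by Sobolev's inequality summed over components, give $r^2\sup_{B_{r/4}}|D^2z|^2\le CE(r)$. Thus
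$$E(\theta r)\le C\big(\theta^2+\theta^{-m}E(r)^{s-1}\big)E(r)\qquad(\theta\le\tfrac14).$$
Fix $\theta$ with $2C\theta\le1$. Then $E(\theta r)\le\theta E(r)$ whenever $E(r)$ is small. The mean of $Dh$ moves by at most $(\theta^{-m}E(r))^{1/2}$ in this step. For small $\varepsilon_1$ these movements sum to less than $\frac14$, so the step can be iterated indefinitely.

*Step 2. There is $\delta\in(0,1)$ such that $\sup_{B_{1/4}}F>1-\delta$ implies the hypotheses of Step 1 with $r=\frac14$.*

By (9), $v=1+\delta-F$ is a positive supersolution. The weak Harnack inequality gives $\int_{B_{1/4}}v\le C\delta$. Testing (9) with $\zeta=\eta^2/v$ gives $\int_{B_{1/4}}|DV|^2/v\le C$. By Cauchy–Schwarz,
$$\int_{B_{1/4}}|DV|\le C\sqrt\delta.$$
Inequality (5) with exponent $p/2+1$ gives $|Dh(x)-Dh(y)|^{p/2}\le C|V(x)-V(y)|$. So Poincaré's inequality shows that $E(\frac14)\to0$ as $\delta\to0$, uniformly in $h$ and $N$. Finally, $|[Dh]_{1/4}|\ge1-C\delta-E(\frac14)^{1/2}$.

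*Conclusion.* Choose $\gamma_0\le\frac12$ with $1-\delta\le4^{-p\gamma_0}$, and put $S_j=\sup_{B_{4^{-j}}}F$. As long as $S_{j+1}\le(1-\delta)S_j$, the decay of $S_j$ gives the required bound on $E$. At the first $j$ where this fails, apply Steps 2 and 1 to the rescaled map. For $r\le4^{-j}$ they give
$$E(r)\le CS_j^{2/p}\,4^jr\le Cr^{2\gamma_0}.\qquad∎$$

### 6.4. Small energy implies regularity

For a stable $u$, put $e(x,r)=r^p[|Du|^p]_r$, the mean being taken over $B_r(x)$.

**Lemma 9.** There are $\varepsilon_0,\gamma\in(0,1)$, depending only on $m$ and $p$, with the following property. If $u$ is stable near $\bar B_{r_0}(x_0)$ and $r_0+e(x_0,r_0)<\varepsilon_0$, then $u$ is $C^{1,\gamma}$ near $x_0$.

*Proof.* The hypothesis also holds at every $x$ near $x_0$. Fix such an $x$ and $r\le r_0$, and write $e(r)=e(x,r)$.

Let $h$ minimize the $p$-energy of the constant metric $g(x)$ among $\ell^2$-valued maps on $B_{r/2}(x)$ with boundary values $u$. Projection onto the unit ball does not increase energy, so $|h|\le1$. After a linear change of variables, Lemma 8 applies to $h$. Testing the equations of $u$ and $h$ with $u-h$ and using (5) gives
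$$[|Du-Dh|^p]_{r/2}\le C\big[(r+|u-h|)|Du|^p\big]_{r/2}.$$
Choose $s$ in (6) so that $\sigma=1-1/s\le1/p$. Since $|u-h|\le2$, Poincaré's inequality gives $[|u-h|^{1/\sigma}]_{r/2}\le Ce(r)$. By Hölder's inequality and (6), the right side above is at most $C(r+e(r))^\sigma r^{-p}e(r)$.

Lemma 8 now gives $|Dh(x)|^p\le Cr^{-p}e(r)$ and, for $\rho\le r/4$,
$$[|Du-Dh(x)|^p]_\rho\le C\Big((\rho/r)^{p\gamma_0}+(r/\rho)^m(r+e(r))^\sigma\Big)r^{-p}e(r).\tag{10}$$
In particular,
$$e(\theta r)\le C\theta^p\big(1+\theta^{-m}(r+e(r))^\sigma\big)e(r)\qquad(\theta\le\tfrac14).$$

Set $t=\sigma/(m+p\gamma_0)$ and $\tau=t\gamma_0/2$. Fix $\theta$ with $2C\theta^{p\tau}\le1$, and let $\varepsilon_0=\theta^{m/\sigma}$. Iteration gives $e(r)\le Kr^{p(1-\tau)}\le Kr$, with $K$ independent of $x$.

For small $r$, take $\rho=r^{1+t}$ in (10). Its right side is then $O(r^{p\tau})=O(\rho^{p\gamma})$, where $\gamma=\tau/(1+t)$. Campanato's criterion finishes the proof. ∎

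Let $\Sigma(u)$ be the closed set of points near which $u$ is not $C^{1,\gamma}$.

### 6.5. Blow-ups and cones

Choose coordinates in which $g(x)$ is Euclidean, and let $u_j(y)=u(x+r_jy)$ with $r_j\to0$. By (6), these maps are locally bounded in $W^{1,ps}$. By Lemma 3, after rotations and passage to a subsequence, they converge to a sphere-valued map $u_\infty$. The convergence is weak in $W^{1,p}_{\rm loc}$ and strong in $L^t_{\rm loc}$ for all $t<\infty$.

Test (E) with $\eta(u_j-u_\infty)$, where $\eta$ is a cutoff. The right side tends to zero by the $W^{1,ps}$ bound. It follows that
$$\int\eta\langle J(Du_j)-J(Du_\infty),Du_j-Du_\infty\rangle\to0.$$
By (5), the convergence is strong in $W^{1,p}_{\rm loc}$. So the *blow-up* $u_\infty$ is stable on $\mathbb R^m$. By Lemma 9,
$$y_j\in\Sigma(u_j),\quad y_j\to y\quad\Longrightarrow\quad y\in\Sigma(u_\infty).\tag{11}$$

**Lemma 10.** If a nonconstant stable map on $\mathbb R^m$ is homogeneous of degree zero and $C^1$ away from $0$, then $m\ge d_p$.

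*Proof.* Finite local energy forces $m>p$. Put $N=m-1\ge2$. Let $v$ be the restriction of the map to $\mathbb S^N$, which solves (E), and let $f=|dv|$. Put
$$P=\int f^p>0,\qquad H=\int_Uf^{p-2}|df|^2.$$
Test (S) with $\xi(r)(f-\varepsilon)_+$, where $\xi\in C_c^\infty(0,\infty)$. The infimum of $\int\xi'^2r^{m+1-p}dr\big/\int\xi^2r^{m-1-p}dr$ is the Hardy constant $(m-p)^2/4$. Letting $\varepsilon\to0$, we get
$$\int f^{p+2}\le H+\tfrac14(m-p)^2P.$$

The component of $\nabla_a\partial_bv$ along $v$ is $-\langle\partial_av,\partial_bv\rangle$. This tensor has squared norm at least $f^4/N$. The component orthogonal to $v$ has squared norm at least $|df|^2$. So (8) with $\zeta=1$ gives
$$(p-1)H+(N-1)P\le\frac{N-1}N\int f^{p+2}.$$
Together these inequalities give $(m-p)^2\ge4(m-1)$. Since $m>p$, this means $m\ge p+2+2\sqrt p$. ∎

### 6.6. The singular set

We show by induction on $m$ that $\mathcal H^s(\Sigma)=0$ whenever $s\ge0$ and $s>m-d_p$. This is Federer's dimension reduction. If $m\le p$, which includes $m=2$, then $e(x,r)\to0$ as $r\to0$, so $\Sigma=\emptyset$.

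Let $m>p$, and suppose $\mathcal H^s(\Sigma)>0$. By [F, 2.10.19], $\mathcal H^s$-almost every $x\in\Sigma$ satisfies
$$\limsup_{r\to0}r^{-s}\mathcal H^s_\infty(\Sigma\cap B_r(x))>0.$$
Blow up at such a point, along radii realizing the upper limit. By (11), any open cover of $\Sigma(u_\infty)\cap\bar B_1$ also covers $\Sigma(u_j)\cap\bar B_1$ for large $j$. Hence $\mathcal H^s(\Sigma(u_\infty))>0$. We use this operation three times.

After the first blow-up, $u$ is stable on Euclidean $\mathbb R^m$. About any center, comparing $u$ with $u(ry/|y|)$ gives, for almost every $r$,
$$\int_{B_r}|Du|^p\le\frac r{m-p}\int_{\partial B_r}\big(|Du|^p-|\partial_ru|^p\big).$$
Equivalently,
$$\frac d{dr}\Big(r^{p-m}\int_{B_r}|Du|^p\Big)\ge r^{p-m}\int_{\partial B_r}|\partial_ru|^p.$$
So $\int_{B_1}|y|^{p-m}|\partial_ru|^p<\infty$, and every blow-up of $u$ is homogeneous of degree zero.

After the second blow-up, $u$ is therefore homogeneous. If $\Sigma=\{0\}$, then $s=0$ and so $m<d_p$, contradicting Lemma 10. Thus $\mathcal H^s(\Sigma\setminus\{0\})>0$.

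Blow up a third time, at a point $x\ne0$. Since $(x+r_jy)\cdot Du_j=0$, the limit is constant in the direction $x$. It descends to a map on $\mathbb R^{m-1}$, which is stable, as one sees by using long cutoffs in that direction. The singular set $\Sigma'$ of this map is nonempty. By induction, $m-1\ge d_p$ and $\dim\Sigma'\le m-1-d_p$. Hence $\dim(\Sigma'\times\mathbb R)\le m-d_p<s$, a contradiction.

### 6.7. Finite-dimensional image

Suppose $M$ is closed, $\Sigma=\emptyset$, and $u$ is nonconstant. We multiply the coordinates of $u$ by $|V|$, a device credited in [V2] to Karpukhin and Stern.

For $z\in\ell^2$, put $\phi=\langle u,z\rangle$. Equation (E) gives $\int f^{p-2}|d\phi|^2=\int f^p\phi^2$. Since $f$ is bounded, (7) with $\eta=\phi$ gives
$$\int|d(|V|\phi)|^2\le C_u\int f^p(|d\phi|^2+\phi^2)\le C_u'\int(|V|\phi)^2.$$
By Rellich's theorem, the functions $|V|\langle u,z\rangle$ form a finite-dimensional space. So the kernel $K$ of $z\mapsto|V|\langle u,z\rangle$ is closed and has finite codimension.

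For $z\in K$, the function $\langle u,z\rangle$ vanishes on the nonempty open set $U$, and its differential vanishes off $U$. It is therefore identically zero. Thus $u$ takes values in the finite-dimensional space $K^\perp$. This proves (D) and completes the proof of Theorem 1. ∎
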